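\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CZF}{{\bf CZF}}
\newcommand{\AMC}{{\bf (AMC)}}
\newcommand{\WS}{{\bf (WS)}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ebar}{\overline{\mathcal{E}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pow}{{\rm Pow}}
\newcommand{\Asm}{{\rm Asm}}

\title{Short Proofs for Constructive Set Theory\\ with W-Types and Multiple Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Van den Berg and Moerdijk showed that \CZF, extended with W-types and a weak axiom of multiple choice, proves the Set Compactness Theorem, and that this extension is preserved and reflected by exact completion, realizability and sheaves. We give a simpler proof. One lemma on partial operations yields both halves of set compactness, as well as the smallness of W-types in exact completions and in sheaves. Multiple choice passes to sheaves by one application of fullness followed by one application of the axiom itself.
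\end{abstract}

\section{Introduction}

Aczel's set theory \CZF\ owes its constructive credentials to an interpretation in Martin-L\"of's type theory \cite{A78}. It does not capture all of that type theory, and formal topology in particular needs inductive definitions which \CZF\ cannot handle. One would like to add axioms which supply these and which survive the usual ways of building models. In \cite{BM}, van den Berg and Moerdijk proposed the following two.
\begin{description}
\item[(WS)] The W-type $W(f)$ of any function $f$ between sets is a set.
\item[(AMC)] Every set $X$ admits a set of surjections onto $X$ such that, given any surjection $p$ onto $X$, one of them factors through $p$.
\end{description}
The second weakens an axiom of Moerdijk and Palmgren \cite{MP}. It was found independently by Streicher \cite{St} and is now often called WISC. The main result of \cite{BM} is as follows.

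\begin{theorem}[van den Berg and Moerdijk]\label{main}\
\begin{enumerate}
\item Aczel's interpretation, in type theory with a universe closed under W-types, validates \CZF\ + \WS\ + \AMC.
\item This theory proves the Set Compactness Theorem.
\item Exact completion, realizability and sheaves preserve \AMC, and in its presence they preserve \WS.
\item The three constructions reflect each of \AMC\ and \WS.
\end{enumerate}
\end{theorem}

The last item carries the same provisos as in \cite{BM}. For sheaves, the site and all its covering sieves are to be inhabited. For \WS\ and exact completion, the display maps of the base are to form a class of small maps.

As observed in \cite{BM}, the first item is contained in Aczel's work. His interpretation validates the presentation axiom \cite{A82}, which gives \AMC\ with a single surjection, and the Regular Extension Axiom \cite{A86}, which gives \WS\ \cite{AR}. Our subject is the other three items. The derived rules mentioned in \cite{BM} are applications of these, by the methods of \cite{DR}, and we have nothing to add to them.

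Two observations shorten the proof. The first is that the inductive definitions involved all describe the closure of a class under a set of partial operations. Such a closure is a set, because it consists of the values of a set of terms. This replaces the analysis of derivation trees in \cite{BM}, and also its appeals to the constructions of W-types inside proofs in \cite{I,III}. The second is that a cover of sheaves is pointwise surjective over a dense class of elements. Fullness reduces the dense classes to a set of dense sets, and then \AMC\ need only be applied to these.

We use no result of \cite{BM}. From \cite{I,II,III} we take the model constructions and their basic properties, which are listed where they are needed. None of those properties involves a choice axiom.

Section 2 proves the lemma on partial operations and deduces set compactness. Sections 3, 4 and 5 treat exact completion, realizability and sheaves, in each case proving both preservation and reflection. Section 6 compares the arguments with earlier ones and records what is borrowed.

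\section{Partial operations and set compactness}

In this section we work in \CZF. The two lemmas also hold, with the same proofs, in the internal logic of a predicative category with small maps, reading ``object'' for ``class'' and ``small object'' for ``set''. We write $\Pow(Z)$ for the class of subsets of a class $Z$.

\begin{definition}
A \emph{cover base} for a set $X$ is a set-indexed family of surjections of sets $(q_i:Y_i\to X)_{i\in I}$ such that, for every surjection $p:E\to X$ from a class $E$, some $q_i$ factors through $p$.

A cover base for a set-indexed family of sets $(B_a)_{a\in A}$ consists of a set $I$, a map $I\to A$ and, for $i$ over $a$, a surjection of sets $q_i:Y_i\to B_a$, such that the $q_i$ with $i$ over $a$ form a cover base for $B_a$. We write $g:Y\to I$ for the map with fibres $Y_i$.
\end{definition}

By strong collection it is enough to test sets $E$, so \AMC\ says that every set has a cover base. We mostly use cover bases in the form
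\begin{equation}\label{choice}
\forall x\in X\ \exists z\in Z\ \varphi(x,z)\quad\Longrightarrow\quad
\exists i\in I\ \exists t:Y_i\to Z\ \forall y\in Y_i\ \varphi(q_iy,ty),
\end{equation}
which is the case $E=\{(x,z):\varphi(x,z)\}$ of the definition.

\begin{lemma}\label{bases}\
\begin{enumerate}
\item A cover base for $X$ yields one for any quotient of $X$. It remains a cover base if $I$, or each $Y_i$, is replaced by a set covering it.
\item Under \AMC, every set-indexed family of sets has a cover base.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, pull a surjection onto the quotient back to $X$; the rest of item 1 is immediate. For item 2, collection gives a set $A'$ covering $A$, with a cover base for $B_a$ attached to each element over $a$. Take their disjoint sum.
\end{proof}

A \emph{partial operation} of arity $B$ on a class $Z$ will be a function into $Z$ whose domain consists of the functions $B\to Z$ satisfying some bounded condition. A subclass of $Z$ is \emph{closed} under the operation if it contains the value at each function in the domain whose range it contains.

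\begin{lemma}\label{closure}
Let $(\omega_a)_{a\in A}$ be a set-indexed family of partial operations on a class $Z$, with arities $B_a$, and let $g:Y\to I$ be a cover base for $(B_a)_{a\in A}$. If $W(g)$ is a set, then there is a least subclass of $Z$ closed under all $\omega_a$, and it is a set. In particular, this conclusion always holds under \WS\ and \AMC.
\end{lemma}
\begin{proof}
We regard trees as terms and evaluate them by a recursively defined map $v:W(g)\to\Pow(Z)$. For a tree $\sup_i t$ with $i$ over $a$, form the set
\[ r=\{(q_iy,z): y\in Y_i,\ z\in v(ty)\}\subseteq B_a\times Z \]
and put
\[ v({\sup}_i\, t)=\{\omega_a(r): r \mbox{ is a function $B_a\to Z$ in the domain of }\omega_a\}. \]
The condition on $r$ is bounded, so this is a set, and it has at most one element. Let $Z_0$ be the set $\bigcup_{w\in W(g)}v(w)$.

By induction on $w$, every closed class contains $v(w)$. It remains to see that $Z_0$ is closed, so let $h:B_a\to Z_0$ be in the domain of $\omega_a$. For each $b\in B_a$ there is a $w$ with $v(w)=\{hb\}$. By (\ref{choice}) there are $i$ over $a$ and $t:Y_i\to W(g)$ with $v(ty)=\{hq_iy\}$ for all $y$. Since $q_i$ is surjective, the relation $r$ belonging to $\sup_i t$ is $h$. Hence $\omega_a(h)\in Z_0$.
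\end{proof}

Now let $S$ be a set and $\Phi$ a subset of $\Pow(S)\times S$. A subclass of $S$ is \emph{$\Phi$-closed} if, for every $(X,a)\in\Phi$, it contains $a$ whenever it includes $X$. In \CZF\ each class $U\subseteq S$ is included in a least $\Phi$-closed class $I(\Phi,U)$, uniformly definable from $U$ \cite{AR}.

\begin{theorem}[Set Compactness]
Assume \WS\ and \AMC.
\begin{enumerate}
\item If $U$ is a set, then so is $I(\Phi,U)$.
\item There is a set $\mathcal{B}\subseteq\Pow(S)$ such that, for every class $U\subseteq S$, each element of $I(\Phi,U)$ lies in $I(\Phi,V)$ for some $V\in\mathcal{B}$ with $V\subseteq U$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Apply Lemma \ref{closure} to the following operations on $S$: a constant for each element of $U$, and for each $(X,a)\in\Phi$ an operation of arity $X$, defined only at the inclusion $X\to S$, with value $a$.

(2) Take a cover base $(Y_i)$ for the family $(X)_{(X,a)\in\Phi}$. By Lemma \ref{closure} there is a set $\mathcal{B}\subseteq\Pow(S)$ containing the singletons and closed under unions indexed by any $Y_i$. The class
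\[ J=\bigcup\{I(\Phi,V):V\in\mathcal{B},\ V\subseteq U\} \]
includes $U$, so it suffices to show that it is $\Phi$-closed. Let $(X,a)\in\Phi$ and $X\subseteq J$. By (\ref{choice}) there are $i$ and a family $(V_y)_{y\in Y_i}$ in $\mathcal{B}$ with $V_y\subseteq U$ and $q_iy\in I(\Phi,V_y)$. Its union $V$ belongs to $\mathcal{B}$ and satisfies $V\subseteq U$ and $X\subseteq I(\Phi,V)$. Therefore $a\in I(\Phi,V)\subseteq J$.
\end{proof}

\section{Exact completion}

From here on we work in algebraic set theory, with the definitions of \cite{I}. Recall that display maps support bounded separation and collection, and that small maps are in addition closed under covered maps. In particular, smallness can be checked after pulling back along a cover. A \emph{predicative} category with small maps also has a representation, exponentials and W-types for small maps, a small natural numbers object, quotients of bounded equivalence relations, and hence power classes. All axioms are understood to hold in every slice.

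We first spell out what a cover base is in the presence of a parameter.

\begin{definition}\label{catbase}
A \emph{cover base} for a display map $X\to U$ consists of display maps $Y\to I\to U$ and a cover $Y\to I\times_UX$ over $I$, with the following \emph{refinement property}. For every $T\to U$ and every cover $E\to T\times_UX$ there are a cover $T'\to T$, a map $T'\to I$ over $U$, and a map $T'\times_IY\to E$ over $T\times_UX$.

The axiom \AMC\ says that every display map has a cover base after pullback along a cover.
\end{definition}

This is the categorical axiom of \cite{BM}, where a cover base is called a collection square with all maps small. Indeed, $I\to U$ is a cover by the refinement property for $T=U$ and $E=X$, and $Y\to X$ is display, as is any map between display objects over $U$. In the proof of Lemma \ref{bases}(2), collection is to be applied to the cover of $A$ supplied by the axiom.

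Let $\E$ be a category with display maps and $\Ebar$ its exact completion. We need the following facts \cite[Theorem 5.2 and Lemma 5.6]{I}.
\begin{description}
\item[(E1)] $\E$ is a full subcategory of $\Ebar$. The inclusion preserves the positive Heyting structure and is bijective on subobjects, and every object of $\Ebar$ is covered by one of $\E$.
\item[(E2)] The small maps of $\Ebar$ are the maps covered by display maps of $\E$. A composable pair of small maps is covered by a composable pair of display maps.
\end{description}

\begin{theorem}\label{exAMC}
\AMC\ holds in $\E$ if and only if it holds in $\Ebar$.
\end{theorem}
\begin{proof}
In verifying the refinement property one may replace $T$, and then $E$, by objects covering them. A solution $T'$ may also be replaced by any object covering it. By (E1), all three can thus be taken in $\E$, and then so are the maps between them. Hence display maps in $\E$ form a cover base in $\E$ exactly when they do so in $\Ebar$.

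If $\E$ satisfies \AMC, cover a small map of $\Ebar$ by a display map, take a cover base for the latter, and use Lemma \ref{bases}(1). Conversely, suppose a display map has a cover base in $\Ebar$ over some cover of its codomain. By (E2) and Lemma \ref{bases}(1), we may replace it by one consisting of display maps of $\E$.
\end{proof}

For W-types we assume, as in \cite{I}, that the display maps are representable and exponentiable and have W-types, and that the natural numbers object is display (which follows from \WS). Then $\Ebar$ is a predicative category with small maps; see \cite[Section 6]{I} or the summary in \cite[Section 3]{II}.

\begin{lemma}\label{exW}
The inclusion $\E\to\Ebar$ preserves W-types of display maps, in every slice.
\end{lemma}
\begin{proof}
By (E1), each object of $\Ebar$ is a stable coequalizer of a pair in $\E$. The universal property of an exponential in $\E$ therefore extends to $\Ebar$, and likewise in slices. So the inclusion commutes with the polynomial functor $P_g$ of a display map $g$.

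Let $W$ and $W'$ be the W-types of $g$ in $\E$ and $\Ebar$. The algebra map $W'\to W$ is injective, by induction, because the structure map of $W$ is injective. Its image is a subalgebra of $W$ which lies in $\E$ by (E1), and so is all of $W$.
\end{proof}

\begin{theorem}\label{exWS}
If $\E$ satisfies \AMC\ and \WS, then $\Ebar$ satisfies \WS. If the display maps of $\E$ form a class of small maps and $\Ebar$ satisfies \WS, then so does $\E$.
\end{theorem}
\begin{proof}
Let $f:B\to A$ be a map of small objects in a slice $\Ebar/U$. By Theorem \ref{exAMC} and Lemma \ref{bases}(2), after covering $U$ the family $(B_a)$ has a cover base $g:Y\to I$. By (E2) and Lemma \ref{bases}(1) we may assume that $Y\to I\to U$ are display maps in $\E$. Then $W(g)$ is small in $\Ebar/U$ by Lemma \ref{exW}. Since $W(f)$ is its own least subclass closed under the operations $\sup_a$, it is small by Lemma \ref{closure}.

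For the converse, a W-type of $\E$ which is small in $\Ebar$ is covered by a display map, and so is small in $\E$. Now use Lemma \ref{exW}.
\end{proof}

\section{Realizability}

Let $\E$ be a predicative category with small maps. Its realizability category is the exact completion of the category $\Asm$ of assemblies over $\E$. We write $\Gamma X$ for the object underlying an assembly $X$, and $\nabla X$ for the assembly on an object $X$ in which every element is realized by $0$. In a \emph{partitioned} assembly each element $x$ has exactly one realizer, written $|x|$. We use the following facts from \cite{II}.
\begin{description}
\item[(R1)] A map of assemblies is a cover iff, internally, some number $n$ sends every realizer of an element to a realizer of one of its preimages. The functor $\Gamma$ preserves finite limits and covers, and sends display maps to small maps.
\item[(R2)] Every assembly is covered by a partitioned one, and every display map by a display map between partitioned assemblies. A map between partitioned assemblies is display iff it is small in $\E$.
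\item[(R3)] $\Asm$ meets the assumptions made on W-types in Section 3, and it satisfies \WS\ if $\E$ does \cite[Proposition 21]{II}.
\end{description}

\begin{theorem}\label{realAMC}
Realizability preserves and reflects \AMC.
\end{theorem}
\begin{proof}
By Theorem \ref{exAMC} it is enough to compare $\E$ with $\Asm$.

Suppose \AMC\ holds in $\E$. By (R2) and Lemma \ref{bases}(1) we need only consider a display map $X\to U$ of partitioned assemblies. After covering $U$, its underlying map has a cover base $(Y_i)_{i\in I}$. Give elements of $I$ the realizers of their images in $U$, and elements of $Y$ those of their images in $X$. Then $Y\to I\to U$ are display and $Y\to I\times_UX$ is a cover.

Let $E\to T\times_UX$ be a cover, where we may take $T$ partitioned. Let $T'$ consist of the tuples $(t,n,i,h)$ such that $n$ witnesses this cover as in (R1), $t\in T$ and $i\in I$ lie over the same element of $U$, and $h:Y_i\to E$ sends each $y$ to an element over $(t,q_iy)$ realized by $n\cdot\langle|t|,|y|\rangle$. Such a tuple is realized by $\langle|t|,n\rangle$. By (\ref{choice}), every $t$ and every witness $n$ extend to such a tuple, so $T'\to T$ is a cover. The projection $T'\to I$ and the evaluation $T'\times_IY\to E$ are tracked by construction.

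Conversely, let $X\to U$ be small in $\E$, and let $Y\to I\to U'$ be a cover base for $\nabla X\to\nabla U$ over a cover $U'\to\nabla U$. Given $T\to\Gamma U'$ and a cover $E\to T\times_UX$ in $\E$, equip $T$ and $E$ with the realizers of their images in $U'$. This makes $E\to T\times_{\nabla U}\nabla X$ a cover of assemblies. Use the refinement property and apply $\Gamma$. It follows that $\Gamma Y\to\Gamma I\to\Gamma U'$ is a cover base for $X$ over the cover $\Gamma U'\to U$.
\end{proof}

\begin{theorem}
Realizability preserves \WS\ in the presence of \AMC, and it reflects \WS.
\end{theorem}
\begin{proof}
Preservation follows from (R3) and Theorem \ref{exWS}, since we have just shown that $\Asm$ inherits \AMC.

For reflection, let $f:B\to A$ be a map of sets in $\E/U$, and let $W'$ be the W-type of $\nabla f$ in $\Asm/\nabla U$. We suppress $U$ and reason internally. By Lemma \ref{exW}, $W'$ is covered by a display object, so $\Gamma W'$ is a set. As $\nabla W(f)$ is a $P_{\nabla f}$-algebra, there is an algebra map $r:W'\to\nabla W(f)$. It suffices to show that $\Gamma r$ is surjective.

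As realizers of $(a,t)\in P_{\nabla f}(W')$ we may take the numbers $k$ such that, for every $b\in B_a$, the number $k\cdot0$ is defined and realizes $tb$. Let $s$ track $\sup$, and use the recursion theorem to find $k$ with $k\cdot0\simeq s\cdot k$. Let $Z$ be the class of elements of $W'$ realized by $k\cdot0$. For any $t:B_a\to Z$, the number $k$ realizes $(a,t)$, so $k\cdot0=s\cdot k$ is defined and realizes $\sup_at$. Thus $Z$ is a $P_f$-algebra. By initiality, the algebra map $W(f)\to Z$ is a section of $\Gamma r$.
\end{proof}

\section{Sheaves}

Let $\E$ be a predicative category with small maps satisfying \emph{fullness}: for any surjection of sets $K\to X$ there is a set of subsets of $K$, each mapping onto $X$, such that every subclass of $K$ mapping onto $X$ includes one of them. (The usual statement has subsets in place of subclasses; collection bridges the difference.) We call such a set \emph{full}. Fullness implies that set-indexed products of sets are sets.

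Let $\C$ be an internal site with small codomain map and with a presentation. So each object has a set of \emph{basic} covering sieves, and every covering sieve includes a basic one. By \cite[Section 4]{III}, the sheaves form a predicative category with small maps. Its small maps are the pointwise small ones, its covers are the locally surjective maps, and sheafification preserves finite limits and small maps. We write $[c]$ for the sheafified representable, so that a map $\sum_z[c_z]\to F$ is a family of elements of the classes $F(c_z)$.

Parameters can be dealt with once and for all. Any sheaf $U$ is covered by $\sum_{z\in Z}[c_z]$, where $Z$ is the class of its elements $z\in U(c_z)$. The slice over this sum is the category of sheaves, internal to $\E/Z$, on the sites $\C/c_z$, with the same small maps. Moreover, a cover of $Z$ induces a cover of the sum. Each $\C/c_z$ is small and has a terminal object. To verify an axiom in sheaves, we may therefore assume that the site is small, omit the parameter, and reason in the internal logic of $\E$.

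For a small sheaf $X$ and an object $c$, put
\[ X_c=\{(\alpha,x):\ \alpha:d\to c,\ x\in X(d)\},\qquad (\alpha,x)\cdot\beta=(\alpha\beta,x\cdot\beta). \]
Call a subclass $R$ of this set \emph{dense} if for each $\xi\in X_c$ there is a basic covering sieve $S$ with $\xi\cdot\beta\in R$ for all $\beta\in S$.

\begin{lemma}\label{dense}
There is a set $\mathcal{R}$ of pairs $(c,R)$, with $R$ a dense subset of $X_c$, such that every dense subclass of any $X_c$ includes an $R$ with $(c,R)\in\mathcal{R}$.
\end{lemma}
\begin{proof}
Fix $c$, and let $K$ be the set of pairs $(\xi,S)$ with $\xi=(\alpha,x)\in X_c$ and $S$ a basic covering sieve on the domain of $\alpha$. Each member $M$ of a full set for $K\to X_c$ gives a dense set
\[ R_M=\{\xi\cdot\beta:(\xi,S)\in M,\ \beta\in S\}. \]
If $R$ is a dense class, the pairs $(\xi,S)$ witnessing this include some $M$, and then $R_M\subseteq R$. Now apply collection over all $c$ and take the union.
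\end{proof}

\begin{theorem}\label{shAMC}
If \AMC\ holds in $\E$, then it holds in sheaves.
\end{theorem}
\begin{proof}
Let $X$ be a small sheaf, and take a cover base $(Y_j)_{j\in J}$ in $\E$ for the family $(R)_{(c,R)\in\mathcal{R}}$. Each $j$ lies over a pair $(c_j,R_j)$, and each $y\in Y_j$ has an image $(\alpha_y:d_y\to c_j,\ x_y)$ in $R_j$. Form the small sheaves
\[ \mathbf{I}=\sum_{j\in J}[c_j],\qquad \mathbf{Y}=\sum_{j\in J}\ \sum_{y\in Y_j}[d_y]. \]
The pairs $(\alpha_y,x_y)$ define a map $\mathbf{Y}\to\mathbf{I}\times X$, which is a cover because each $R_j$ is dense. We check the refinement property.

Let $E\to T\times X$ be a cover and $\tau\in T(c)$. The class of $(\alpha,x)\in X_c$ for which $(\tau\cdot\alpha,x)$ has a preimage in $E$ is dense, so it includes an $R$ with $(c,R)\in\mathcal{R}$. By (\ref{choice}) there are $j$ over $(c,R)$ and a family $e=(e_y)_{y\in Y_j}$ with $e_y\in E(d_y)$ lying over $(\tau\cdot\alpha_y,x_y)$.

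Let $T'=\sum[c]$, the sum ranging over all such tuples $(c,\tau,j,e)$. The elements $\tau$ define a cover $T'\to T$, and the indices $j$ define a map $T'\to\mathbf{I}$. Since sheafification preserves pullbacks,
\[ T'\times_{\mathbf{I}}\mathbf{Y}=\sum_{(c,\tau,j,e)}\ \sum_{y\in Y_j}[d_y], \]
and the elements $e_y$ define the required map to $E$ over $T\times X$.
\end{proof}

\begin{theorem}
If \AMC\ and \WS\ hold in $\E$, then \WS\ holds in sheaves.
\end{theorem}
\begin{proof}
Let $f:B\to A$ be a map of small sheaves, $W$ its W-type, and $Z=\sum_cW(c)$. Consider the following set of partial operations on $Z$:
\begin{enumerate}
\item for each arrow $\alpha:d\to c$, restriction along $\alpha$, defined on $W(c)$;
\item for each basic covering sieve $S$, amalgamation, of arity $S$ and defined on compatible families;
\item for each $a\in A(c)$, the operation $\sup_a$, of arity $\{(\alpha,b)\in B_c:f(b)=a\cdot\alpha\}$ and defined on natural families.
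\end{enumerate}
Each domain is given by a set of equations, and so is bounded. A subclass of $Z$ is closed under these operations precisely when it is a subsheaf and a $P_f$-subalgebra of $W$. The only closed class is therefore $Z$, which is a set by Lemma \ref{closure}.
\end{proof}

For the rest of the section, assume that $\C_0$ and all covering sieves are inhabited. Let $\Delta X$ be the sheafification of the constant presheaf on $X$. The maps $X\to\Delta X(c)$, written $x\mapsto\bar x$, are then injective, and each element of $\Delta X(c)$ has a restriction of the form $\bar x$.

Furthermore, if a sheaf $U$ covers $1$, its class $Z$ of elements is inhabited. The treatment of parameters above thus lets us pass to a slice over any cover of $1$ in sheaves, at the harmless cost of doing the same in $\E$. In particular, we may again assume that the site is small and has a terminal object.

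\begin{theorem}\label{shAMCrefl}
If \AMC\ holds in sheaves, then it holds in $\E$.
\end{theorem}
\begin{proof}
Let $X$ be a set. We may assume that $\Delta X$ has a cover base, given by $g:\mathbf{Y}\to\mathbf{I}$ and $q:\mathbf{Y}\to\Delta X$. Let $K$ be the set of pairs $(\alpha,y)$ with $\alpha$ an arrow of the site and $y\in\mathbf{Y}({\rm dom}\,\alpha)$. We claim that the projections $M\to X$, for $M$ in a full set for $K\times X\to X$, form a cover base.

Let $p:E\to X$ be surjective. The refinement property for $\Delta p$ gives a cover $T'\to1$, a map $T'\to\mathbf{I}$, and a map $h:T'\times_{\mathbf{I}}\mathbf{Y}\to\Delta E$ over $\Delta X$. Pick an element $\tau\in T'(c)$, with image $i\in\mathbf{I}(c)$. Define a partial function $u$ from $K$ to $E$ by
\[ u(\alpha,y)=e\quad\Longleftrightarrow\quad {\rm cod}\,\alpha=c,\ \ g(y)=i\cdot\alpha\ \mbox{ and }\ h(\tau\cdot\alpha,y)=\bar e. \]
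Given $x\in X$, there is a pair $(\alpha,y)$ with $g(y)=i\cdot\alpha$ and $q(y)=\bar x$, because $\mathbf{Y}\to\mathbf{I}\times\Delta X$ is a cover. After restricting it we have $h(\tau\cdot\alpha,y)=\bar e$ for some $e$, and then $pe=x$. So the graph of $pu$ maps onto $X$ and includes some $M$ from the full set. The projection $M\to X$ factors through $p$ by $(k,x)\mapsto u(k)$.
\end{proof}

Note that in this proof $K\times X\to X$ is indeed surjective, as the case $p={\rm id}$ shows.

\begin{theorem}\label{shWSrefl}
If \WS\ holds in sheaves, then it holds in $\E$.
\end{theorem}
\begin{proof}
Let $f:B\to A$ be a map of sets, $W'=W(\Delta f)$, and $Z$ the set of global sections of $W'$. A function $t:B_a\to Z$ transposes to a map $\hat t:\Delta B_a\to W'$, so $s(a,t)=\sup_{\bar a}\hat t$ makes $Z$ a $P_f$-algebra. Let $j:W(f)\to Z$ be the algebra map, and let $G$ be the class of $z\in Z$ for which $j^{-1}(z)$ is a set. It suffices to show that $G=Z$. Since $P_f(Z)$ is a set and
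\[ j^{-1}(z)\ \cong\sum_{s(a,t)=z}\ \prod_{b\in B_a}j^{-1}(tb), \]
we have $z\in G$ as soon as $tb\in G$ for all $(a,t)$ with $s(a,t)=z$ and all $b\in B_a$.

Define a subpresheaf $N$ of $W'$ by
\[ N(c)=\{w\in W'(c):\ \forall\alpha:d\to c\ \ \forall z\in Z\ (z|_d=w\cdot\alpha\ \Rightarrow\ z\in G)\}. \]
It is a subsheaf. For suppose $w\cdot\beta\in N$ for all $\beta$ in a covering sieve $S$, and $z|_d=w\cdot\alpha$. The sieve $\alpha^*S$ contains some $\delta:d'\to d$. Then $z|_{d'}=w\cdot\alpha\delta\in N(d')$, so $z\in G$.

It is also a subalgebra. For suppose $w=\sup_{a'}t'$, where $t'$ takes values in $N$, and $z|_d=w\cdot\alpha$. If $s(a,t)=z$ and $b\in B_a$, injectivity of $\sup$ shows that $(tb)|_d$ is a value of $t'$, so $tb\in G$. Hence $z\in G$.

Therefore $N=W'$, and taking $w=z$ gives $G=Z$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
In the version of \cite{BM} dated 26 September 2013, Theorem \ref{shWSrefl} is deduced from the assertion that $\Delta$ preserves W-types. That assertion fails in general. Consider sheaves on Cantor space over the classical category of sets, and let $f$ describe two constants and one operation of arity $\mathbb{N}$. The tree of height one whose $n$-th leaf is the $n$-th binary digit is a global section of $W(\Delta f)$. It is not locally constant, so it does not come from $\Delta W(f)$. The proof above shows that the theorem itself is unaffected.
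\end{remark}

\section{Relation to earlier arguments}

Lemma \ref{closure} is a counterpart of Aczel's theorem that, under the Regular Extension Axiom, bounded inductive definitions define sets \cite{A86,AR}. The class $J$ in the proof of set compactness follows the pattern of arguments with regular sets, with $\mathcal{B}$ standing in for the regular set.

The device of forming a W-type whose arities come from a cover base is not new. It goes back, for the stronger choice axiom, to \cite{MP}; see also \cite{R} for the connection with regular sets. It is used in \cite{BM} for set compactness, in \cite{III} for W-types of sheaves, and in \cite{B} to produce regular cardinals. It also underlies the constructions of initial algebras in \cite{Sw,FPS,PS}, and the term ``cover base'' is borrowed from this literature. The gain here comes from evaluating trees directly in the class under study. No well-formed trees, subtrees or equivalence relations on trees have to be defined, and one evaluation serves set compactness, exact completion and sheaves.

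Theorems \ref{exAMC} and \ref{realAMC} are streamlined forms of the arguments in \cite{BM}. In particular, the idea of storing the witness $n$ in the parameter is taken from there and from \cite{II}. So is, from \cite{BM}, the idea behind Theorem \ref{shAMCrefl} of combining constant sections with fullness.

The largest saving is in Theorem \ref{shAMC}. The proof in \cite{BM} arranges for the site to have pullbacks and applies \AMC\ twice, first to choose covering sieves and then to choose preimages. A further collection argument is needed to reconcile the two applications. Lemma \ref{dense} deals with the sieves in advance, using the fullness axiom which the sheaf construction already requires. What remains is an ordinary cover base in $\E$ and the free sheaves on it.

\end{document}
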